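\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\warr}{\rightharpoonup}
\newcommand{\wstar}{\overset{\ast}{\rightharpoonup}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Rigidity and flexibility of austenite--martensite interfaces in the branching regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
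\maketitle

\begin{abstract}
We study how austenite can meet martensite in the geometrically linear theory of cubic-to-tetragonal transformations when the energy is of the order of Kohn--M\"uller branching.
For all lattice parameters admitting non-degenerate habit planes, austenite does not mix with martensite in the limit, at most two variants mix with each other, and every $C^1$ interface is a classical habit plane.
Beyond this there is a dichotomy.
If the transformation preserves volume, we locally classify all limits containing austenite, without any regularity assumption: They are sums of six integer-valued plane waves, so that all volume fractions are multiples of $\frac13$.
If it changes volume, however slightly, then convex integration produces limits in the same energy regime, among them curved transformation fronts.
\end{abstract}

\section{Introduction}
\subsection{Literature}
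The crystallographic theory of martensite \cite{WLR,Kh} predicts that austenite meets martensite along planes of finitely many orientations, behind which two variants are twinned in a fixed proportion.
Ball and James \cite{BJ} derived these rules from energy minimization under assumptions on the twin and on the region it occupies.
Elastic energy alone does not single out such habit planes: Ball and Carstensen \cite{BC} and Ball and Koumatos \cite{BK} constructed non-classical and curved interfaces in the nonlinear theory.
If phase boundaries carry an energy $\eta$ per unit area, a classical habit plane costs $\eta^{2/3}$ by the work of Kohn and M\"uller \cite{KM}.
One would therefore like to know which other interfaces are available at this price.

In the geometrically linear theory this has been studied for volume-preserving cubic-to-tetragonal transformations.
Stress-free martensite is locally a laminate by a theorem of Dolzmann and M\"uller \cite{DM}.
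Capella and Otto \cite{CO09,CO12} showed that at energies much smaller than $\eta^{2/3}$ one is close to a laminate or to pure austenite.
At energies of order $\eta^{2/3}$, Simon \cite{S1} classified all weak limits provided that there is no austenite.
That proof reduces the problem to two dimensions.
As is pointed out there, the reduction fails in the presence of austenite, and this case was left open.
The companion paper \cite{S2} identifies the limiting differential inclusion with austenite and bounds the energy density near a habit plane which is assumed to be flat.
For transformations that change volume the nucleation barrier has been studied by Kn\"upfer and Otto \cite{KO}, but we know of no counterpart to the results of \cite{CO12,S1,S2}.

Here we complete the classification in the volume-preserving case and show that its rigidity is lost under any change of volume.
Several of our tools are borrowed.
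The decomposition into plane waves goes back to \cite{DM}.
The blow-up at generic points and the idea of exploiting a discontinuity of one wave come from \cite{S1,S2}.
Splitting frequency space into cones is a common device, see \cite{KKO,RT}.
Convex integration was brought to martensite by M\"uller and \v{S}ver\'ak \cite{MS}.
R\"uland, Zillinger and Zwicknagl \cite{RZZ} made it quantitative and obtained some positive amount of fractional differentiability, which R\"uland, Taylor and Zillinger \cite{RTZ} related to scaling laws.
Our application needs the equivalent of two thirds of a derivative, which we reach by building the iteration around an exact periodic solution.
This solution has the geometry of the chessboard structures described by Le Bouar, Loiseau and Khachaturyan \cite{LLK}.

\subsubsection*{Outline}
The model is set up in Subsection \ref{sub:energy} and the theorems are stated in Subsection \ref{sub:main}.
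Section \ref{sec:statements} explains the steps leading to them.
All proofs can be found in Section \ref{sec:proofs}.

\subsection{Definition of the energy}\label{sub:energy}
Relative to austenite, the tetragonal strains are the permutations of $\diag(\beta,\alpha,\alpha)$.
Replacing the displacement $u$ by $(u-\alpha x)/(\beta-\alpha)$ turns the four stress-free strains into
\[
 e_0:=\lambda\,\mathrm{Id},\quad e_1:=\diag(1,0,0),\quad e_2:=\diag(0,1,0),\quad e_3:=\diag(0,0,1),
\]
where $e_0$ is austenite and $\lambda:=\alpha/(\alpha-\beta)$.
Throughout we assume $\alpha\beta<0$ and $|\alpha|<|\beta|$, that is,
\[
 0<\lambda<\tfrac12,\qquad\text{and we set}\qquad \mu:=1-2\lambda.
\]
The transformation preserves volume if and only if $\lambda=\frac13$, or equivalently $\lambda=\mu$.
This is the case treated in \cite{CO12,S1,S2}.

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $u\in W^{1,2}(\Omega;\R^3)$ have strain $e(u):=\frac12(Du+Du^T)$, and let $\chi_0,\dots,\chi_3:\Omega\to\{0,1\}$ have sum one.
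The rescaled energy is
\[
 E_\eta(u,\chi):=\eta^{-\frac23}\int_\Omega|\sigma|^2\intd x+\eta^{\frac13}|D\chi|(\Omega),\qquad
 \sigma:=e(u)-\sum_{i=0}^3\chi_ie_i,
\]
with $|D\chi|:=\sum_{i=1}^3|D\chi_i|$.
We call $(u,\theta)$, or just $u$, a \emph{finite energy limit} if along a sequence $\eta\to0$ we have $u_\eta\warr u$ in $W^{1,2}$, $\chi_\eta\wstar\theta$ in $L^\infty$ and $\sup E_\eta(u_\eta,\chi_\eta)<\infty$.
In this case $e(u)=\sum_i\theta_ie_i$.

Two constant strains can meet along a plane with normal $n$ if and only if their difference has the form $c\odot n:=\frac12(c\otimes n+n\otimes c)$.
For two variants this gives the \emph{twin normals}, which are parallel to $(1,1,0)$ up to cubic symmetry.
Since $\det(c\odot n)=0$, a mixture of two variants is compatible with austenite only if the volume fractions are $\lambda$ and $1-\lambda$.
In view of
\begin{equation}\label{habit}
 (1-\lambda)e_1+\lambda e_3-e_0=(\sqrt\mu,\sqrt\lambda,0)\odot(\sqrt\mu,-\sqrt\lambda,0),
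\end{equation}
the corresponding \emph{habit normals} are parallel to $(\sqrt\mu,\sqrt\lambda,0)$ up to cubic symmetry.

We write $a_i:=\chi_i+\lambda\chi_0$ for $i=1,2,3$, so that $e(u)=\diag a+\sigma$ and
\begin{equation}\label{algebra}
 a_1+a_2+a_3=1+(3\lambda-1)\chi_0,\qquad a_ia_j=\lambda^2\chi_0\quad\text{for }i\ne j.
\end{equation}
For $\{i,j,k\}=\{1,2,3\}$, the Saint-Venant compatibility conditions read
\begin{equation}\label{SV}
 \partial_j\partial_ka_i=D^2\sigma,\qquad \partial_j^2a_i+\partial_i^2a_j=D^2\sigma,
\end{equation}
where $D^2\sigma$ stands for fixed linear combinations of second derivatives of the entries of $\sigma$.
The entries of a diagonal strain satisfy \eqref{SV} with vanishing right-hand sides.

Indices in $\{1,2,3\}$ are read modulo three, and $B_r$ is the ball of radius $r$ around the origin.
Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $\lambda$.

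\subsection{Main results}\label{sub:main}
The first theorem holds for all $\lambda\in(0,\frac12)$.
For $\lambda=\frac13$ its two assertions are due to Simon \cite{S1,S2} and to Capella and Otto \cite{CO12}, respectively.
Their proofs use that a diagonal strain of constant trace can only oscillate in six directions, which is not available otherwise.

\begin{thm}\label{thm:inclusion}
Every finite energy limit satisfies $\theta_0\in\{0,1\}$ and $\theta_1\theta_2\theta_3=0$ almost everywhere. In particular,
\begin{equation}\label{inclusion}
 e(u)\in\K:=\{e_0\}\cup[e_1,e_2]\cup[e_2,e_3]\cup[e_3,e_1]\quad\text{almost everywhere.}
\end{equation}
If in addition $E_\eta(u_\eta,\chi_\eta)\to0$, then $\theta_0$ is constant.
\end{thm}

Thus coexistence of austenite and martensite always costs an energy of order at least $\eta^{2/3}$ before rescaling.
At this order, regular interfaces obey the crystallographic theory.

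\begin{cor}\label{cor:regular}
Let $(u,\theta)$ be a finite energy limit. Let $\Sigma\subset\Omega$ be a connected $C^1$ surface such that, near each of its points, $\theta_0=1$ on one side and $\theta_0=0$ on the other.
Then $\Sigma$ is flat and its normal is a habit normal.
\end{cor}

The two main theorems describe what happens if no regularity is assumed.
In the volume-preserving case, an arbitrarily small amount of austenite forces the whole microstructure around it to be discrete.

\begin{thm}\label{thm:rigid}
Let $\lambda=\frac13$ and $r:=\frac1{200}$.
Let $u$ solve \eqref{inclusion} in $B_1$, and let $e(u)=e_0$ on a subset of $B_r$ of positive measure.
Then there are bounded measurable functions $f_i^\pm:\R\to\Z$ such that almost everywhere in $B_r$ we have
\begin{equation}\label{waves}
 \begin{split}
 3\,e(u)_{ii}&=1+F_{i+1}-F_{i-1},\\
 F_i(x)&:=f_i^+(x_{i+1}+x_{i-1})+f_i^-(x_{i+1}-x_{i-1})
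 \end{split}
\end{equation}
for $i=1,2,3$.

Conversely, let $f_i^\pm$ be bounded, measurable and integer-valued with $1+F_{i+1}-F_{i-1}\ge0$ in $\Omega$ for all $i$.
Then \eqref{waves} defines a solution of \eqref{inclusion} in $\Omega$.
If the $f_i^\pm$ are step functions with finitely many jumps, this solution is a finite energy limit.
\end{thm}

In particular, only ten strains occur in $B_r$, every twin has volume fractions $\frac13$ and $\frac23$, and macroscopic interfaces can neither bend nor end.
They can cross, and the result need not be two-dimensional, as the choice $f_i^-=0$ and $f_i^+\in\{0,1\}$ shows.
If $B_r$ contains no austenite, then the classification in \cite{S1} applies to it.
Together, the two results therefore describe all finite energy limits on a ball of universal radius.

For $\lambda\neq\frac13$ the situation is the opposite.
To a function $\phi=\phi(x_1,x_2)$ we associate a displacement and a \emph{state} by
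\[
 u_\phi:=\lambda x+(\partial_1\phi,-\partial_2\phi,0),\qquad S\phi:=(\partial_1^2\phi,\partial_2^2\phi).
\]
Then $e(u_\phi)=\diag(\lambda+\partial_1^2\phi,\lambda-\partial_2^2\phi,\lambda)$.
This strain lies in $\K$ precisely if $S\phi$ belongs to the set $\W$ consisting of
\[
 W_0:=(0,0),\qquad W_+:=(\mu,\lambda),\qquad W_-:=-(\lambda,\mu).
\]
These states are austenite and two twins.
They are collinear if $\lambda=\frac13$.
Otherwise they are the vertices of an open triangle $\T$.

\begin{thm}\label{thm:flexible}
Let $\lambda\ne\frac13$. Let $\omega\subset\R^2$ be a bounded Lipschitz domain and $\Omega=\omega\times(0,1)$.
Let $\phi_0\in C^3(\overline\omega)$ satisfy $S\phi_0\in\T$ on $\overline\omega$.
Then there are $\phi\in\phi_0+W^{2,2}_0(\omega)$, with $u_\phi$ arbitrarily close to $u_{\phi_0}$ in $L^2$, such that the following hold:
\begin{enumerate}
 \item We have $S\phi\in\W$ almost everywhere, and all three states occur in every neighborhood of every point of $\partial\omega$.
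 \item The displacement $u_\phi$ is a finite energy limit. The approximating displacements exist for all $\eta>0$ and agree with $u_{\phi_0}$ on $\partial\omega\times(0,1)$.
\end{enumerate}
\end{thm}

The essential part is the bound on the energy.
The strain $e(u_{\phi_0})$ is a mixture of all four phases, yet its lateral boundary values are accommodated at the energy scaling of a single habit plane.
As a consequence, Corollary \ref{cor:regular} fails once austenite may be retained behind the interface.

\begin{cor}\label{cor:curved}
Let $\lambda\neq\frac13$ and $\Omega=(-1,1)^2\times(0,1)$.
There is $c(\lambda)>0$ such that for each $g\in C^3([-1,1])$ with $\|g\|_{C^2}\le c(\lambda)$ some finite energy limit is pure austenite in $\{x_1<g(x_2)\}$ and contains martensite in every neighborhood of every point of $\Omega\cap\{x_1=g(x_2)\}$.
\end{cor}

We do not decide which of the configurations \eqref{waves} with infinitely many jumps have finite energy, and we make no claim about the geometrically nonlinear theory.

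\section{Intermediate statements}\label{sec:statements}
\subsection{Rigidity below the branching energy}
Let $Q:=(-1,1)^3$.
For $x,y\in Q$ let $\delta_jf$ be the increment of $f(x)$ when $x_j$ is replaced by $y_j$.
The failure of the first equation in \eqref{SV} is measured by
\[
 R(\chi):=\sum_{i=1}^3\int_Q\int_Q|\delta_{i+1}\delta_{i-1}a_i|^2\intd x\intd y.
\]
Once this quantity is small, the algebraic relations \eqref{algebra} give rigidity without further use of the interfacial energy.

\begin{lemma}\label{lem:cube}
Let $(u_n,\chi_n)$ satisfy $\|\sigma_n\|_{L^2(Q)}+R(\chi_n)\to0$ and $\chi_n\wstar\theta$ in $Q$.
Then $\theta_0\equiv0$ or $\theta_0\equiv1$.
If $\theta$ is constant, then also $\theta_1\theta_2\theta_3=0$.
\end{lemma}

The energy does not control $R$ directly, because the symbol of $\partial_j\partial_k$ vanishes to second order along a coordinate axis.
However, an oscillation in such a direction changes the volume, so that it is visible in $\chi_0$.
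This accounts for the last term in the next estimate.

\begin{lemma}\label{lem:fourier}
For $(u,\chi)$ defined on $5Q$ and $0<\eps<1$ we have
\[
 R(\chi)\lesssim\eps^{-2}\|\sigma\|_{L^2(5Q)}^2+\eps|D\chi|(5Q)+\eps+\sup_{|z|\le\sqrt\eps}\|\chi_0(\cdot+z)-\chi_0\|_{L^1(4Q)}.
\]
\end{lemma}

The last term is removed by first using both lemmas on cubes of size $\sqrt\eps$.

\begin{prop}\label{prop:small}
Let $\Omega=5Q$. If $\eta\to0$ and $E_\eta(u_\eta,\chi_\eta)\to0$, then $R(\chi_\eta)\to0$.
\end{prop}

\subsection{Plane waves in the presence of austenite}\label{sub:waves}
We recall the decomposition of \cite{DM}, in a form without polynomial terms.
The functions $f_i^\pm$ will be called \emph{profiles}.

\begin{lemma}\label{lem:decomposition}
Let $e(u)$ be bounded and diagonal with $\tr e(u)=1$ on an axis-parallel cube.
Then \eqref{waves} holds with real-valued, locally bounded profiles.
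The distributions $(f_i^\pm)'(x_{i+1}\pm x_{i-1})$ are fixed linear combinations of first derivatives of $e(u)$.
\end{lemma}

Profiles will be shown to be constant, or constant modulo $\Z$, by the following observation.

\begin{lemma}\label{lem:shift}
Let $g$ and $h$ be measurable with values in $\R$, or in $\R/\Z$.
Let $X\subset(-\ell,\ell)$ have positive measure and let $L>\ell$.
Suppose that for almost all $s\in X$ the function $t\mapsto g(t)-h(t+s)$ is constant almost everywhere on $(-L,L)$.
If $g$ is constant on a subset of $(-L,L)$ of positive measure, then $g$ and $h$ are constant almost everywhere on $(-L+\ell,L-\ell)$.
\end{lemma}

For the rest of this subsection we rescale the setting of Theorem \ref{thm:rigid}:
We have $\lambda=\frac13$, the inclusion \eqref{inclusion} holds in $B_{200}$, and austenite has positive measure in $B_1$.
Let $m_i:=3e(u)_{ii}$.
The inclusion says that $m$ is almost everywhere \emph{admissible}, meaning that
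\[
 m_1+m_2+m_3=3\qquad\text{and either}\qquad \min_im_i=0\quad\text{or}\quad m=(1,1,1).
\]
We apply Lemma \ref{lem:decomposition} on $110Q$, fix Borel representatives of the profiles, and use \eqref{waves} to define $m$ at every point.
In the coordinates $s:=x_2-x_3$, $t:=x_2+x_3$ and $p:=x_1-x_2$ this reads
\begin{equation}\label{plane}
 \begin{split}
 m_1&=1+f_2^+(t+p)+f_2^-(-s-p)-f_3^+(s+t+p)-f_3^-(p),\\
 m_2&=1+f_3^+(s+t+p)+f_3^-(p)-f_1^+(t)-f_1^-(s),\\
 m_3&=1+f_1^+(t)+f_1^-(s)-f_2^+(t+p)-f_2^-(-s-p).
 \end{split}
\end{equation}
The presence of austenite has two consequences.

\begin{lemma}\label{lem:austenite}
\begin{enumerate}
 \item The profiles can be chosen such that each of them vanishes on a subset of $(-2,2)$ of positive measure.
 \item For every $p\in[-2,2]$ we have $m_3>0$ on a set of $(s,t)\in(-4,4)^2$ of positive measure.
\end{enumerate}
\end{lemma}

We keep this normalization from now on.
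Symmetries of the cube preserve it, since they only permute the profiles and change the signs of their values and arguments.

Austenite is an isolated point of $\K$, so it can only coexist with martensite if some profile is discontinuous.
On the corresponding plane both limiting values have to be admissible, which makes three of the six profiles discrete.

\begin{prop}\label{prop:three}
Suppose that $B_1$ is not pure austenite.
Then, after applying a symmetry of the cube, $f_1^+$, $f_2^+$ and $f_3^+$ are integer-valued almost everywhere on $(-90,90)$.
\end{prop}

\subsection{Constructions of finite energy}
The passage from macroscopic configurations to sequences is provided by branching \cite{KM}.
The following version is of a standard type; compare Conti and Misiats \cite{CM} for the covering of general domains by cubes.
For an open set $U$ we write $\rho_U:=\dist(\cdot,\partial U)$.

\begin{lemma}\label{lem:branching}
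Let $u$ solve \eqref{inclusion}, and let $e(u)$ be locally constant on an open set $U\subset\Omega$ of full measure with $\int_U\rho_U^{-2/3}\intd x<\infty$.
Then for all $\eta>0$ there are $(u_\eta,\chi_\eta)$ with $u_\eta=u$ on $\partial\Omega$ and
\[
 E_\eta(u_\eta,\chi_\eta)\lesssim\int_U\rho_U^{-\frac23}\intd x,
\]
such that $u_\eta\warr u$ as $\eta\to0$.
\end{lemma}

A prism of height one over a square of side $r\le1$ contributes $O(r^{4/3})$ to this integral.
This motivates the next definition. For the rest of the subsection we assume $\lambda\ne\frac13$.

\begin{Def}
A \emph{pattern} on a bounded open set $U\subset\R^2$ is a function $\phi\in W^{2,2}(U)$ together with countably many disjoint open squares of arbitrary orientation, called \emph{tiles}.
The tiles exhaust $U$ up to a null set, and on each of them $\phi$ is a quadratic polynomial with state in $\overline\T$.
The \emph{cost} of a family of tiles with sides $r_j$ is $\sum_jr_j^{4/3}$.
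An \emph{$M$-pattern} is a pattern on a unit square which differs from a quadratic polynomial with state $M$ by a function in $W_0^{2,2}$.
\end{Def}

All statements on $M$-patterns are meant for every orientation of the unit square, with uniform constants.
A rescaled $M$-pattern can be \emph{inserted} into a tile with state $M$ and side $r$, whereby its costs are multiplied by $r^{4/3}$.
States are bounded and $\|D^2\psi\|_{L^2}=\|\Delta\psi\|_{L^2}$ for $\psi\in W_0^{2,2}$.
Hence simultaneous insertions into tiles of total area $A$ change $\phi$ by $O(A^{1/2})$ in $W_0^{2,2}$.
In particular, an infinite sequence of insertions converges to a pattern with the same boundary values, as long as the cost of the tiles still to be modified decays geometrically.

Smooth functions are converted into patterns by interpolation.

\begin{lemma}\label{lem:interpolation}
Let $U\subset\R^2$ be bounded and open.
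Let $\tau:U\to(0,1]$ be continuous, with $\tau(x)$ and $\tau(x')$ comparable whenever $|x-x'|\le\frac12\rho_U(x)$.
Let $\phi\in C^3(U)$ satisfy $|D^3\phi|\lesssim\kappa\tau/\rho_U$ for some $\kappa>0$.
Then there is $\tilde\phi\in\phi+W_0^{2,2}(U)$ which is quadratic on each of countably many disjoint squares exhausting $U$ up to a null set, with sides $r_j$ and centers $z_j$, such that
\[
 |D^2\tilde\phi-D^2\phi|\lesssim\kappa\tau,\qquad
 \sum_jr_j^{\frac43}\tau(z_j)^\gamma\lesssim\int_U\tau^\gamma\rho_U^{-\frac23}\intd x\quad\text{for }\gamma\in\{0,\tfrac13\}.
\]
\end{lemma}

The first building block is an exact periodic solution.

\begin{lemma}\label{lem:chessboard}
There are $M_*\in\T$ with positive components, a periodic tessellation of $\R^2$ by rhombi and rectangles, and a periodic function $\pi\in W^{2,\infty}(\R^2)$ which is quadratic on each cell and satisfies $M_*+S\pi\in\W$.
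\end{lemma}

We call two states \emph{compatible} if both components of their difference have the same sign.
Every state in $\T$ is compatible with $W_+$ and $W_-$.
States close to $M_*$ are also compatible with $W_0$.
Let $d(M):=\dist(M,\partial\T)$, which is a concave function on $\overline\T$.
The second building block consists of needles in a matrix whose state lies exactly in $\W$.

\begin{lemma}\label{lem:needles}
Let $W\in\W$ and $N\in\T$ be compatible, and let $M=W+\vartheta(N-W)$ with $0<\vartheta\le1$.
Let $0<\eps\le\frac12d(N)$ and $0<q<1$.
Then there is an $M$-pattern whose tiles fall into three families:
\begin{enumerate}
 \item tiles with state $W$, of cost $\lesssim(q\eps)^{-2}$;
 \item tiles with state $N$, of cost $\lesssim(q\eps)^{-2}\vartheta^{1/3}$;
 \item remainder tiles with sides $r_j$ and states $W+\tau_j(N_j-W)$, where $\vartheta\le\tau_j\le1$, $|N_j-N|\le\eps$ and
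 \[
  \sum_jr_j^{\frac43}\tau_j^\gamma\le q\,\vartheta^\gamma\quad\text{for }\gamma\in\{0,\tfrac13\}.
 \]
\end{enumerate}
\end{lemma}

Iterating it reduces every state to $\W$ and $M_*$.
States close to $\W$ only need a small amount of $M_*$.

\begin{lemma}\label{lem:reduction}
\begin{enumerate}
 \item For $M\in\T$ there is an $M$-pattern with states in $\W\cup\{M_*\}$ and cost $\lesssim d(M)^{-6}$.
 \item There is $\eps_0>0$ with the following property.
 If $M=W+\vartheta(N-W)$ with $W\in\W$, $|N-M_*|\le\eps_0$ and $0<\vartheta\le1$, then there is an $M$-pattern with states in $\W\cup\{M_*\}$ and cost $\lesssim1$ in which the tiles with state $M_*$ cost $\lesssim\vartheta^{1/3}$.
\end{enumerate}
\end{lemma}

Finally, $M_*$ is resolved by a chessboard with about $L$ periods per side, which is cut off at the boundary.
The bulk costs $L^{2/3}$.
However, the part returned to the state $M_*$ is essentially a boundary layer, which only costs $L^{-1/3}$.
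It is the latter number that decides whether the iteration converges.

\begin{prop}\label{prop:exact}
For $M\in\T$ there is an $M$-pattern with states in $\W$ and cost $\lesssim d(M)^{-6}$.
\end{prop}

\section{Proofs}\label{sec:proofs}
\subsection{Rigidity below the branching energy}

\begin{proof}[Proof of Lemma \ref{lem:cube}]
We drop the index $n$ and pass to subsequences freely.
For uniformly bounded sequences, $f\approx g$ means that $f-g\to0$ in measure.
Fix a probability density $\psi\in C^\infty(\R)$ with $\{\psi>0\}=(-1,1)$.
Let $\av f_i:=\int f\,\psi(x_i)\intd x_i$, and denote repeated averages by $\av f_{ij}$ and $\av f_{123}$.
Let $\bar a$ be the weak limit of $a$ and let $b:=a-\bar a$.

\textit{Step 1: Collect the constraints.}\\
By the theorems of Korn and Rellich we may assume $u\to\bar u$ in $L^2(Q)$ with $e(\bar u)=\diag\bar a$.
Since $b_i=\partial_i(u_i-\bar u_i)-\sigma_{ii}$, an integration by parts gives
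\begin{equation}\label{line}
 \av{\varphi b_i}_i\approx0
\end{equation}
for smooth $\varphi$, and by approximation for all $\varphi\in L^\infty(Q)$.
Let $\{i,j,k\}=\{1,2,3\}$.
Averaging $\delta_j\delta_kf\approx0$ in $y$ yields
\begin{equation}\label{additive}
 f\approx\av f_j+\av f_k-\av f_{jk}.
\end{equation}
This applies to $f=a_i$ by assumption, and to $f=b_i$ because $\partial_j\partial_k\bar a_i=0$.

The function $a_i$ takes values in $\{0,\lambda,1\}$.
As $\lambda\ne\frac12$, the sum of two such values determines them up to order.
So if $\delta_j\delta_ka_i=0$ on a rectangle, then the increments of $a_i$ vanish on both edges in direction $j$ or on both edges in direction $k$.
Since $\delta_j\delta_ka_i$ takes finitely many values and $\chi_0$ is a function of $a_i$, we obtain
\begin{equation}\label{sidon}
 \delta_j\delta_k\chi_0\approx0,\qquad (\delta_ja_i)(\delta_ka_i)\approx0.
\end{equation}

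\textit{Step 2: The sequence $\chi_0$ converges strongly.}\\
By \eqref{sidon}, relation \eqref{additive} holds for $\chi_0$ and all pairs $j\neq k$. Thus
\begin{equation}\label{chi0}
 \chi_0\approx\av{\chi_0}_{23}+\av{\chi_0}_{31}+\av{\chi_0}_{12}-2\av{\chi_0}_{123}.
\end{equation}
From \eqref{algebra} and \eqref{line} we get
\[
 \lambda^2\av{\chi_0}_{23}=\av{a_2a_3}_{23}\approx\av{\bar a_2\bar a_3}_{23}+\av{b_2b_3}_{23}.
\]
By \eqref{additive} we have $b_2\approx\av{b_2}_1+v$ and $b_3\approx\av{b_3}_1+w$, where $v$ is independent of $x_3$ and $w$ is independent of $x_2$.
Using first $\av{b_3}_3\approx0$ and then $\av{b_2}_2\approx0$, we see
\[
 \av{b_2b_3}_{23}\approx\big\langle\av{b_2}_1\,b_3\big\rangle_{23}\approx\big\langle\av{b_2}_1\av{b_3}_1\big\rangle_{23}.
\]
The right-hand side is a sequence of numbers.
Hence $\av{\chi_0}_{23}$ is precompact in $L^1$, and so is $\chi_0$ by symmetry and \eqref{chi0}.
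Consequently, $\theta_0$ takes values in $\{0,1\}$ and is a sum of three functions of one coordinate each.
Two non-constant summands would produce at least three values, so we may assume $\theta_0=\theta_0(x_1)$.

\textit{Step 3: The function $\theta_0$ is constant.}\\
Suppose that $\theta_0=1$ for a set of $x_1$ of positive measure.
On the corresponding slices we have $a_2-\av{a_2}_3\approx0$.
By \eqref{additive} this difference is asymptotically independent of $x_1$, so that $a_2\approx\av{a_2}_3$ on all of $Q$.
Likewise $a_3\approx\av{a_3}_2$. Therefore
\[
 \lambda^2\theta_0\approx\av{a_2a_3}_{23}\approx\av{a_2}_{23}\av{a_3}_{23}\approx\av{\bar a_2}_{23}\av{\bar a_3}_{23}.
\]
For $j=2,3$ the distribution $\partial_1^2\av{\bar a_j}_{23}=-\av{\partial_j^2\bar a_1}_{23}$ is bounded, as the derivatives can be moved onto $\psi$.
Thus $\theta_0$ is continuous, and hence $\theta_0\equiv1$.

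\textit{Step 4: If $\theta$ is constant, then $\theta_1\theta_2\theta_3=0$.}\\
We may assume $\theta_0=0$, so that $b_1+b_2+b_3\approx0$ and $a_1a_2\approx0$.
Let $g:=\av{b_1}_3$ and $h:=\av{b_1}_2$.
By \eqref{line} we have $\av{b_1}_{23}\approx-\av{b_2+b_3}_{23}\approx0$ and $\av{b_2}_3\approx-g$.
By \eqref{additive} it follows that $b_1\approx g+h$.
Since $h$ is independent of $x_2$ and $g$ is independent of $x_3$, we find
\[
 0\approx\av{a_1a_2}_{23}\approx\theta_1\theta_2+\av{(g+h)b_2}_{23}\approx\theta_1\theta_2-\av{g^2}_2.
\]
In the same way $\av{h^2}_3\approx\theta_1\theta_3$.
On the other hand, \eqref{sidon} gives $(\delta_2g)^2(\delta_3h)^2\approx0$.
We average this in $x_2,y_2,x_3,y_3$ and use $\av g_2=\av h_3\approx0$ to get $\av{g^2}_2\av{h^2}_3\approx0$.
Hence $\theta_1^2\theta_2\theta_3=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fourier}]
Let $\Delta_j^s$ denote the finite difference with step $s$ in direction $j$.
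For $|s|,|t|<2$ set $V:=\Delta_2^s\Delta_3^ta_1$ and $V_0:=\Delta_2^s\Delta_3^t\chi_0$.
Fix $\zeta\in C_c^\infty(2Q)$ with $\zeta=1$ on $Q$, and let $w:=\zeta V$ and $w_0:=\zeta V_0$.
By symmetry it suffices to bound $\|w\|_{L^2}^2$ uniformly in $s$ and $t$.
We write $\xi=(\xi_1,\xi')$ and $\|\sigma\|:=\|\sigma\|_{L^2(5Q)}$. We will twice use the standard estimate
\begin{equation}\label{high}
 \int_{|\xi|\ge1/\ell}|\hat f|^2\intd\xi\lesssim\sup_{|z|\le\ell}\|f(\cdot+z)-f\|_{L^2}^2.
\end{equation}

\textit{Step 1: Frequencies with $|\xi|\ge\eps^{-1}$.}\\
Since $w$ is bounded, these contribute $\lesssim\eps|D\chi|(5Q)+\eps$ by \eqref{high}.

\textit{Step 2: Frequencies with $|\xi|\le\eps^{-1/2}$, or with $|\xi|\le\eps^{-1}$ and $|\xi_1|\le2|\xi'|$.}\\
Each of $V$, $\partial_2V$ and $\partial_3V$ is an integral of translates of $\partial_2\partial_3a_1$ against a measure of bounded mass.
By \eqref{SV}, the $H^{-2}$-norms of $w$, $\partial_2w$ and $\partial_3w$ are thus $\lesssim\|\sigma\|$. That is,
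\[
 \int\frac{1+|\xi'|^2}{(1+|\xi|^2)^2}\,|\hat w|^2\intd\xi\lesssim\|\sigma\|^2.
\]
For the frequencies in question the weight is $\gtrsim\eps^2$, so they contribute $\lesssim\eps^{-2}\|\sigma\|^2$.

\textit{Step 3: Frequencies with $|\xi|\ge\eps^{-1/2}$ and $|\xi_1|\ge2|\xi'|$.}\\
Equations \eqref{algebra} and \eqref{SV} give $(\partial_1^2-\partial_2^2-\partial_3^2)a_1=(3\lambda-1)\partial_1^2\chi_0+D^2\sigma$. Hence
\[
 (\partial_1^2-\partial_2^2-\partial_3^2)w=(3\lambda-1)\partial_1^2w_0+G_2+G_1,
\]
where $\|G_2\|_{H^{-2}}\lesssim\|\sigma\|$, and where $G_1$ collects the commutators with $\zeta$ and satisfies $\|G_1\|_{H^{-1}}\lesssim1$.
For the present frequencies the symbol on the left is comparable to $|\xi|^2$.
Their contribution is therefore
\[
 \lesssim\int_{|\xi|\ge\eps^{-1/2}}|\hat w_0|^2\intd\xi+\|\sigma\|^2+\eps.
\]
Applying \eqref{high} to $w_0$ concludes the proof.
\end{proof}

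\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $\eps:=\eta^{1/3}$.
We only have to show that the last term in Lemma \ref{lem:fourier} tends to zero.
Let $\ell:=2\sqrt\eps$.
For $y\in4Q$ and small $\eps$ define $u^y(x):=\ell^{-1}u_\eta(y+\ell x)$ and $\chi^y(x):=\chi_\eta(y+\ell x)$ on $5Q$, with elastic strain $\sigma^y$. Set
\[
 G(y):=\eps^{-2}\|\sigma^y\|^2_{L^2(5Q)}+\sqrt\eps\,|D\chi^y|(5Q).
\]
By Fubini's theorem,
\[
 \int_{4Q}G\intd y\lesssim\eps^{-2}\|\sigma_\eta\|_{L^2(5Q)}^2+\ell\sqrt\eps\,|D\chi_\eta|(5Q)\lesssim E_\eta(u_\eta,\chi_\eta)\to0.
\]
We apply Lemma \ref{lem:fourier} to $(u^y,\chi^y)$ with the same $\eps$ and bound its last term by $\sqrt\eps\,|D\chi^y|(5Q)$.
This gives $R(\chi^y)\lesssim G(y)+\eps$.

Let $\kappa(y)$ be the smaller of the volume fractions of austenite and of martensite in $y+\ell Q$.
By Lemma \ref{lem:cube} and an argument by contradiction, $\kappa(y)$ is as small as we wish once $\|\sigma^y\|_{L^2(Q)}+R(\chi^y)$ is small enough.
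Hence $\int_{4Q}\kappa\intd y\to0$.
For $|z|\le\frac\ell2$, the mean of $|\chi_{0,\eta}(\cdot+z)-\chi_{0,\eta}|$ over $y+\frac\ell2Q$ is $\lesssim\kappa(y)$.
Integration over $y\in4Q$ proves the claim.
\end{proof}

\subsection{Plane waves in the presence of austenite}

\begin{proof}[Proof of Lemma \ref{lem:decomposition}]
Let $m_i:=3e(u)_{ii}$.
By \eqref{SV} the field $(\partial_1m_2,-\partial_2m_1)$ is independent of $x_3$.
It is curl-free because $\partial_1\partial_2(m_1+m_2)=-\partial_1\partial_2m_3=0$.
Let $F_3(x_1,x_2)$ be a potential, and set $F_2:=F_3+m_1-1$ and $F_1:=F_3-m_2+1$.
Then $\partial_iF_i=0$ and $m_i=1+F_{i+1}-F_{i-1}$ for all $i$.
The increments of $F_3$ in the coordinate directions are those of $m_2$ and $-m_1$, so all $F_i$ are bounded.
Moreover,
\[
 (\partial_1^2-\partial_2^2)F_3=\partial_1^2m_2+\partial_2^2m_1=0,
\]
and cyclically for $F_1$ and $F_2$.
D'Alembert's formula provides the profiles, and we have $(f_3^\pm)'(x_1\pm x_2)=\frac12(\partial_1m_2\mp\partial_2m_1)$.
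\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
We discard a null set from $X$.
Comparing the assumption for $s,s'\in X$ shows that $g(\cdot+z)-g$ is constant for $z=s-s'$, as long as both arguments lie in $(-L,L)$.
By Steinhaus' theorem this covers all small $z$.
For small $z$, a level set of $g$ of positive measure meets its translate by $z$ in a set of positive measure, so the constant is zero.
Hence $g$ is constant on $(-L,L)$, and the claim for $h$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:austenite}]
On the austenite set $A\subset B_1$ the three functions $F_i$ have a common value $F$.
Since $F_i$ is independent of $x_i$, this value is the same at any two points of $A$ which differ in only one coordinate.
Choose an axis-parallel cube in which $A$ has density greater than $\frac34$, and pick $x$ and $y$ from it independently and uniformly.
With positive probability the four points $x$, $(y_1,x_2,x_3)$, $(y_1,y_2,x_3)$ and $y$ all lie in $A$, and then $F(x)=F(y)$.
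Thus $F$ is constant on a set of positive measure. We subtract this constant from all $F_i$.

Now $f_i^+(t)=-f_i^-(s)$ on a subset of $(-2,2)^2$ of positive measure.
Independent random variables which agree with positive probability have a common atom.
Moving a constant from $f_i^+$ to $f_i^-$ therefore proves the first claim.

For the second one we use that $m_3=1+F_1(x_2,x_3)-F_2(x_3,x_1)$. For almost all $x\in A$ this gives
\begin{multline*}
 m_3(x_1,x_1-p,x_3)+m_3(x_2+p,x_2,x_3)\\=m_3(x)+m_3(x_2+p,x_1-p,x_3)\ge1.
\end{multline*}
The two points on the left are projections of $x$ onto the plane $\{x_1-x_2=p\}$, and their coordinates satisfy $|s|,|t|<4$.
As $A$ has positive measure, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
\textit{Step 1: Find a plane carrying two admissible fields.}\\
Suppose that every profile has only one essential cluster value at each point of $[-2,2]$.
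Then $m$ has a continuous representative on $B_1$.
This is impossible, since $(1,1,1)$ is isolated in the closed set of admissible values.
By symmetry we may thus assume that $f_3^-$ has essential cluster values $v<v'$ at some $p\in[-2,2]$.

Let $m^v$ and $m^{v'}$ be the functions of $(s,t)\in(-100,100)^2$ given by \eqref{plane} with $v$ and $v'$ in place of $f_3^-(p)$.
Choose $p_n\to p$ such that $f_3^-(p_n)\to v$ and $m(\cdot,\cdot,p_n)$ is admissible almost everywhere.
Continuity of translations gives $m(\cdot,\cdot,p_n)\to m^v$ in $L^1$.
Hence $m^v$ is admissible almost everywhere, and so is $m^{v'}$.
They share the component $m_3$, while $m_1^v>m_1^{v'}\ge0$ and $m_2^{v'}>m_2^v\ge0$.
Consequently,
\begin{equation}\label{locked}
 m_2^v\in\{0,1\}\quad\text{and}\quad m_1^{v'}\in\{0,1\}\qquad\text{almost everywhere on }\{m_3>0\}.
\end{equation}

\textit{Step 2: The set $\{m_3>0\}$ contains a strip.}\\
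By \eqref{plane} we have $m_3=g(s)+h(t)\ge0$.
After moving a constant, both $g$ and $h$ are non-negative on $(-100,100)$.
By Lemma \ref{lem:austenite}, one of them is positive on a set $X\subset(-4,4)$ of positive measure.
The reflection $x_3\mapsto-x_3$ exchanges $s$ and $t$, so we may assume that $m_3>0$ on $X\times(-100,100)$.

\textit{Step 3: Conclusion.}\\
By \eqref{plane} and \eqref{locked}, for almost all $s\in X$ the functions
\[
 t\mapsto f_1^+(t)-f_3^+(t+s+p)\qquad\text{and}\qquad t\mapsto f_2^+(t)-f_3^+(t+s)
\]
are constant modulo $\Z$ on $(-98,98)$.
Lemma \ref{lem:shift} and the normalization of the profiles give the claim.
\end{proof}

\subsection{Constructions of finite energy}

\begin{proof}[Proof of Lemma \ref{lem:branching}]
The sides $r_j$ of the Whitney cubes of $U$ satisfy $\sum_jr_j^{7/3}\lesssim\int_U\rho_U^{-2/3}\intd x$.
It is thus enough to work in one cube of side $r$, to keep the boundary values, and to spend an energy $\lesssim r^{7/3}$.
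Austenitic cubes are left unchanged.
By symmetry, let $e(u)=\vartheta e_1+(1-\vartheta)e_2$ with $0\le\vartheta\le1$.

Let $z$ be the $1$-periodic function equal to $\min\{(1-\vartheta)s,\vartheta(1-s)\}$ on $[0,1]$.
The functions $z_k(s):=2^{-k}z(2^ks)$ satisfy $0\le z_{k+1}\le z_k\le2^{-k-2}$. Hence
\[
 Z(s,h):=\min\{z_k(s),\,z_{k+1}(s)+h-2^{-k-1}\}\qquad\text{for }2^{-k-1}\le h\le2^{-k},\ k\in\Z,
\]
is continuous, with $0\le Z\le h$, $|\partial_hZ|\le1$ and $\vartheta+\partial_sZ\in\{0,1\}$.
In each strip it is $2^{-k}$-periodic in $s$ and affine away from boundedly many segments per period.
On each of these segments, one of $s$, $s\pm h$ and $h$ is constant.

Let $\rho$ be the distance to the boundary of the cube and $h:=\min\{\rho,\eta^{1/3}\rho^{2/3}\}$.
For a shift $y\in\R$ set
\[
 u_\eta:=u+Z(x_1+x_2+y,h(x))\,(1,-1,0).
\]
On $\{\rho>\eta\}$ let $\chi_1:=\vartheta+\partial_sZ$ and $\chi_2:=1-\chi_1$, so that $|\sigma|\lesssim|Dh|$.
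On $\{\rho\le\eta\}$ let $\chi_0:=1$, so that $|\sigma|\lesssim1$.
In both cases $|\sigma|^2\lesssim(\eta/\rho)^{2/3}$, which bounds the elastic part of $E_\eta$ by a multiple of $r^{7/3}$.

Interfaces only occur if $r>2\eta$.
Those lying in level sets of $h$ have area $\lesssim r^2\log(r/\eta)$.
By the coarea formula, the area of the others is $\lesssim\int_{\{\rho>\eta\}}h^{-1}\intd x$ on average over $y$.
For a suitable $y$, both are $\lesssim\eta^{-1/3}r^{7/3}$.
Finally, $u_\eta-u$ is uniformly Lipschitz and tends to zero uniformly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interpolation}]
Decompose $U$ into dyadic Whitney squares whose diameters are comparable to, and less than half of, their distance to $\partial U$.
Join the center of each square to all vertices of the decomposition on its boundary.
This gives a conforming triangulation with finitely many shapes up to similarity.

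We use the following result of Powell and Sabin \cite{PS}.
Split a triangle into twelve pieces by its medians and the segments joining the midpoints of its edges.
Then there is a unique piecewise quadratic $C^1$ function with given values and gradients at the vertices and given normal derivatives at the midpoints.
On a conforming triangulation these functions fit together to a $C^1$ function.

Let $\tilde\phi$ be the resulting interpolant of $\phi$.
The interpolation reproduces quadratic polynomials, so Taylor's theorem and scaling give $|D^k(\tilde\phi-\phi)|\lesssim\kappa\tau\rho_U^{2-k}$ for $k=0,1,2$.
Cutting off near $\partial U$ shows $\tilde\phi-\phi\in W_0^{2,2}(U)$.
Finally, we exhaust each of the small triangles by its own Whitney squares.
Inside an original square $P$, these cost $\lesssim\int_P\rho_U^{-2/3}\intd x$ in total, and $\tau$ is comparable to a constant on $P$.
\end{proof}

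\begin{proof}[Proof of Lemma \ref{lem:chessboard}]
Let $k>0$. Consider the rhombi
\[
 \Big\{\frac{|x_1|}{\sqrt\lambda}+\frac{|x_2|}{\sqrt\mu}<1\Big\}\qquad\text{and}\qquad\Big\{\frac{|x_1|}{\sqrt\mu}+\frac{|x_2|}{\sqrt\lambda}<k\Big\}.
\]
At the points $\big(i(\sqrt\lambda+k\sqrt\mu),\,j(\sqrt\mu+k\sqrt\lambda)\big)$ with $i,j\in\Z$ we center a copy of the first one if $i+j$ is even, and of the second one if $i+j$ is odd.
The copies are disjoint, each vertex is shared by one rhombus of either kind, and the gaps are rectangles.
Let $1_+$ and $1_-$ be the characteristic functions of the two families, and let $V:=W_+1_++W_-1_-$. Then
\begin{equation}\label{corners}
 \partial_2^2V_1-\partial_1^2V_2=(\mu\partial_2^2-\lambda\partial_1^2)1_+-(\lambda\partial_2^2-\mu\partial_1^2)1_-.
\end{equation}
The operator $\partial_2^2-\partial_1^2$ maps the characteristic function of $\{|x_1|+|x_2|<r\}$ to Dirac masses of weight $2$ at the top and bottom vertices and of weight $-2$ at the other two.
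By a linear change of variables, each rhombus produces the weights $\pm2\sqrt{\lambda\mu}$ under its operator in \eqref{corners}.
These cancel at the shared vertices, so \eqref{corners} vanishes.

Let $M_*$ be the mean of $V$.
Define $\pi$ by its Fourier coefficients $\hat\pi:=-(\hat V_1+\hat V_2)/|\xi|^2$ for $\xi\neq0$.
Since $\xi_2^2\hat V_1=\xi_1^2\hat V_2$, we have $S\pi=V-M_*$.
All third derivatives of $\pi$ vanish inside the cells, so $\pi$ is quadratic there.
All three states occur, so that $M_*\in\T$.
Lastly, $M_*$ is a positive multiple of $W_++k^2W_-$, which has positive components if $k$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:needles}]
Write $N-W=\beta(n_1^2,n_2^2)$ with $|n|=1$ and $|\beta|\lesssim1$, and let $s:=x\cdot n$ and $t:=x\cdot n^\perp$.
Any unit square can be exhausted at cost $\lesssim1$ by squares aligned with these coordinates.
Dividing $q$ by a constant, we may thus assume that it is aligned.
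We enlarge it to have side $L\in2\mathbb N$ and cut it into translates of the strip $\{|s|<1,\ 0<t<L\}$.

\textit{Step 1: Construct one needle.}\\
Let $\kappa:=c\eps$ for a small constant $c>0$, and let $L>2/\kappa$.
Choose a smooth function $w:[0,L]\to[\vartheta,1]$ with $w=1$ and $w'=0$ at both ends, $w=\vartheta$ on $[1/\kappa,L-1/\kappa]$, and $|w'|+|w''|+|w'''|\lesssim\kappa$.
For small $c$ it is $1$-Lipschitz.
The function
\[
 \psi(s,t):=\frac\vartheta2\left(\frac{(w(t)-|s|)_+^2}{w(t)}-(1-|s|)^2\right)
\]
equals $\frac\vartheta2\big(w-1+s^2(w^{-1}-1)\big)$ for $|s|<w$, and it belongs to $W_0^{2,2}$ of the strip.
We add $\beta\psi$ to the quadratic polynomial with state $M$.
The new state is $W$ on $\{|s|>w\}$, and it is $N$ on $\{|s|<\vartheta,\ 1/\kappa<t<L-1/\kappa\}$.
Whitney squares of these two sets cost $\lesssim L$ and $\lesssim L\vartheta^{1/3}$, respectively.

\textit{Step 2: Treat the ends of the needle.}\\
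By symmetry we only consider $U:=\{|s|<w,\ 0<t<1/\kappa\}$.
With $\tau:=\vartheta/w$, on this set we have
\[
 \partial_s^2\psi=\tau-\vartheta,\qquad|\partial_s\partial_t\psi|+|\partial_t^2\psi|\lesssim\kappa\tau,\qquad|D^3\psi|\lesssim\frac{\kappa\tau}w.
\]
As $\rho_U\le w$, Lemma \ref{lem:interpolation} applies.
It yields tiles with states $W+\tau_j(N-W+O(\kappa))$, where $\tau_j:=\tau(z_j)$.
These have the required form if $c$ is small.
Since $\rho_U\gtrsim\min\{w-|s|,t,1/\kappa-t\}$, for $\gamma\in\{0,\frac13\}$ we get
\[
 \sum_jr_j^{\frac43}\tau_j^\gamma\lesssim\int_0^{1/\kappa}\Big(\frac\vartheta w\Big)^\gamma\Big(w^{\frac13}+w\,t^{-\frac23}+w\,(\tfrac1\kappa-t)^{-\frac23}\Big)\intd t\lesssim\frac{\vartheta^\gamma}\kappa.
\]

\textit{Step 3: Conclusion.}\\
We sum over the $L/2$ strips and return to the unit square, which multiplies costs by $L^{-4/3}$.
The three bounds become $L^{2/3}$, $L^{2/3}\vartheta^{1/3}$ and $L^{-1/3}\vartheta^\gamma/\kappa$.
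It remains to choose $L$ comparable to a large multiple of $(q\eps)^{-3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
\textit{Step 1: Split an arbitrary state twice.}\\
The state $M$ lies in a closed triangle with vertices $W$, $W'$ and $M_*$, where $W\in\{W_+,W_-\}$ and $W'\in\W\setminus\{W\}$. Thus
\[
 M=W+\vartheta(M'-W),\qquad M'=W'+\vartheta'(M_*-W')
\]
with $\vartheta,\vartheta'\in(0,1]$.
Taking the distance to the line through $W$ and $W'$ shows $\vartheta\vartheta'\gtrsim d(M)$.
By concavity, $d(M')\ge\vartheta'd(M_*)$.

Let $0<q<1$.
Lemma \ref{lem:needles} for the pair $(W,M')$ and $\eps=\frac12\vartheta'd(M_*)$ gives an $M$-pattern of cost at most $K$, where $1\le K\lesssim(q\,d(M))^{-2}$.
Into its second family of tiles we insert the pattern for the pair $(W',M_*)$, with $\eps=\frac12d(M_*)$ and with $q/K$ in place of $q$.
The result has cost $\lesssim K^3q^{-2}\lesssim q^{-8}d(M)^{-6}$.
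Its states lie in $\W\cup\{M_*\}$, except on remainder tiles of cost at most $2q$.
By concavity, the states $M''$ of the latter satisfy
\[
 d(M'')\ge\tfrac12\vartheta\vartheta'd(M_*)\ge c\,d(M),
\]
where $c\in(0,1)$ is independent of $q$.

\textit{Step 2: Prove the first claim.}\\
Fix $q:=c^6/4$ and repeat Step 1 on the remainder tiles indefinitely.
After $k$ rounds these have cost at most $(2q)^k$, and their states satisfy $d\ge c^kd(M)$.
The limiting pattern thus has cost $\lesssim\sum_k(2q)^k(c^kd(M))^{-6}\lesssim d(M)^{-6}$.

\textit{Step 3: Prove the second claim.}\\
Choose $\eps_0$ such that all states within distance $4\eps_0$ of $M_*$ lie in $\T$ and have positive components.
We apply Lemma \ref{lem:needles} to $M$ and then repeatedly to the remainder tiles, always with the same $W$.
In round $k\ge1$ we take $q=\frac18$ and $\eps=2^{-k}\eps_0$.
Then all states playing the role of $N$ stay within distance $2\eps_0$ of $M_*$.
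After $k$ rounds the remainder tiles satisfy $\sum_jr_j^{4/3}\tau_j^\gamma\le8^{-k}\vartheta^\gamma$.
Hence round $k$ produces tiles of the first family at cost $\lesssim8^{-k}4^k$, and tiles of the second family at cost $\lesssim8^{-k}4^k\vartheta^{1/3}$.
We sum over $k$ and insert the patterns of the first claim, which have cost $\lesssim1$, into all tiles of the second family.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
By the first part of Lemma \ref{lem:reduction} we only need to treat $M=M_*$.
For this it suffices to find an $M_*$-pattern of cost $\lesssim1$ with states in $\W\cup\{M_*\}$, in which the tiles with state $M_*$ cost at most $\frac12$.
Indeed, inserting such patterns into these tiles indefinitely at most doubles the bound on the cost.

Let $P$ be a square of side $L\ge1$, and let $0<\kappa<1$.
Let $\zeta$ be the mollification of $\min\{1,\exp(2-\kappa\dist(\cdot,\R^2\setminus P))\}$ on scale $1/\kappa$.
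Then $0<\zeta\le1$, we have $\zeta=1$ near $\partial P$, and on $P$
\[
 \zeta\lesssim e^{-\kappa\rho_P},\qquad|D\zeta|+|D^2\zeta|+|D^3\zeta|\lesssim\kappa\zeta.
\]
Let $\phi$ be the sum of $(1-\zeta)\pi$ and a quadratic polynomial with state $M_*$.
On a cell of the chessboard with state $W$ we have
\[
 S\phi=W+\zeta\,(M_*-W+O(\kappa)),\qquad|D^3\phi|\lesssim\kappa\zeta.
\]
Let $U$ be the intersection of $P$ with the union of the open cells.
As $\rho_U\lesssim1$, Lemma \ref{lem:interpolation} applies with $\tau=\zeta$.
We fix $\kappa$ so small that all resulting tiles are covered by the second part of Lemma \ref{lem:reduction} with $\vartheta=\zeta(z_j)$, and we insert the patterns given there.

The components of $U$ are convex with bounded diameter, so each contributes $\lesssim1$ to $\int_U\rho_U^{-2/3}\intd x$.
Thus the total cost is $\lesssim L^2$, while the tiles with state $M_*$ cost
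\[
 \lesssim\int_U\zeta^{\frac13}\rho_U^{-\frac23}\intd x\lesssim\frac L\kappa.
\]
On the unit square the latter bound becomes $L^{-1/3}/\kappa$.
A large fixed $L$ therefore gives the desired pattern.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:inclusion}]
Let $y+5rQ\subset\subset\Omega$.
We set $\hat u(x):=r^{-1}u_\eta(y+rx)$, $\hat\chi(x):=\chi_\eta(y+rx)$ and $\hat\eta:=\eta/r$.
Then $E_{\hat\eta}(\hat u,\hat\chi)$ on $5Q$ equals $r^{-7/3}$ times the original energy on $y+5rQ$.
If $E_\eta\to0$, Proposition \ref{prop:small} and Lemma \ref{lem:cube} show that $\theta_0$ is constant on $y+rQ$.
Since $\Omega$ is connected, this proves the last assertion.

In general, the energy densities converge along a subsequence to a finite Radon measure $E$.
Almost every $y$ is a Lebesgue point of $\theta$ with $E(y+5r\overline Q)=O(r^3)$.
For such $y$ we find a diagonal sequence with $r\to0$ and $\hat\eta\to0$, along which $E_{\hat\eta}(\hat u,\hat\chi)\to0$ and $\hat\chi$ converges weakly$^*$ to the constant $\theta(y)$.
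Proposition \ref{prop:small} and Lemma \ref{lem:cube} give $\theta_0(y)\in\{0,1\}$ and $(\theta_1\theta_2\theta_3)(y)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Let $x^0\in\Sigma$ be a point at which the normal is not a twin normal.
On the martensitic side, Lemma \ref{lem:decomposition} applies locally.
Each of the six families of planes is transversal to $\Sigma$ at $x^0$, so its members meet a suitable one-sided neighborhood of $x^0$ in connected sets.
Hence the local derivatives of the profiles patch together, and \eqref{waves} holds on the martensitic side near $x^0$.
The six planes through $x^0$ enter the martensite, so the profiles are bounded near the corresponding arguments.

By transversality, at $\mathcal H^2$-almost every point of $\Sigma$ near $x^0$ all six arguments are Lebesgue points of the profiles.
At such a point the blow-ups of $e(u)$ converge to a strain equal to $e_0$ on one side of the tangent plane and to a constant in $\K\setminus\{e_0\}$ on the other.
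Thus the normal there is a habit normal, see \eqref{habit}. By continuity, so is the one at $x^0$.

The normal of $\Sigma$ therefore takes only finitely many values, and so it is constant.
It remains to exclude twin normals if $\lambda\ne\frac13$.
Suppose that the normal is parallel to $(1,1,0)$.
As $e(u)$ is diagonal, $\tr e(u)=(\partial_1-\partial_2)(u_1-u_2)+\partial_3u_3$ only involves tangential derivatives of $u\in W^{1,2}$.
When tested in the tangential variables, it is thus continuous across $\Sigma$.
This forces $3\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We work in the setting of Subsection \ref{sub:waves} and have to show that all profiles are integer-valued almost everywhere on $(-2,2)$.
If $B_1$ is pure austenite, we take all profiles to be zero instead.
Otherwise Proposition \ref{prop:three} applies.

Let $s_i:=x_{i+1}-x_{i-1}$ and $t_i:=x_{i+1}+x_{i-1}$, so that $s_1+s_2+s_3=0$ and $t_{i-1}=t_{i+1}+s_i$.
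On $B_{60}$ we have
\begin{equation}\label{mod}
 m_i\equiv f_{i+1}^-(s_{i+1})-f_{i-1}^-(s_{i-1})\pmod\Z.
\end{equation}
In particular, the class of $m$ modulo $\Z^3$ defines a function on the hexagon
\[
 H:=\{(s_1,s_2,s_3)\in(-10,10)^3:s_1+s_2+s_3=0\}.
\]
Consider the following property:
\begin{itemize}
 \item[$(*)$] For some $i$ and some $X\subset(-2,2)$ of positive measure, $m_i\in\Z$ almost everywhere on $H\cap\{s_i\in X\}$.
\end{itemize}

\textit{Step 1: Property $(*)$ implies the claim.}\\
By cyclic symmetry let $i=3$.
By \eqref{mod} we have $f_1^-(s)-f_2^-(-s-p)\in\Z$ for almost all $p\in X$ and $|s|<8$.
By Lemma \ref{lem:shift}, the profiles $f_1^-$ and $f_2^-$ are integer-valued on $(-6,6)$.
For almost every $|p|<2$, Lemma \ref{lem:austenite} provides a point $(s,t)\in(-4,4)^2$ at which $m$ is admissible, $m_3>0$, and the five profiles other than $f_3^-$ in \eqref{plane} take integer values.
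An admissible vector with a positive integer component lies in $\Z^3$.
Hence $f_3^-(p)\in\Z$.

We now assume that $(*)$ fails and derive a contradiction.

\textit{Step 2: The profiles $f_i^+$ vanish on $(-50,50)$.}\\
Let $Z_i\subset H$ be the set on which $m_i\in\Z$ but $m\notin\Z^3$.
An admissible vector outside of $\Z^3$ has one vanishing component, and its other two components are not integers.
If two of the sets $Z_i$ were null, the component with the third index would thus be an integer almost everywhere, which is $(*)$.
So at least two of them have positive measure.

Let $Z_i$ be one of these.
We have $m_i=0$ along almost every line in $B_{60}$ with direction $(1,1,1)$ over $Z_i$.
Therefore $t\mapsto f_{i+1}^+(t)-f_{i-1}^+(t+s_i)$ is constant on $(-60,60)$ for a set of $s_i\in(-10,10)$ of positive measure.
The real-valued case of Lemma \ref{lem:shift} shows that $f_{i+1}^+$ and $f_{i-1}^+$ vanish on $(-50,50)$.
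The two indices $i$ together cover all three profiles.

\textit{Step 3: Rule out the remaining planar configurations.}\\
Write $f_i:=f_i^-$, and let $\underline f_i$ and $\overline f_i$ be its essential infimum and supremum on $(-10,10)$.
By Step 2, near the plane $\{x_1+x_2+x_3=0\}$ we have
\[
 m_i=1+f_{i+1}(s_{i+1})-f_{i-1}(s_{i-1})\ge0
\]
for almost all pairs $(s_{i+1},s_{i-1})\in(-10,10)^2$.
Hence almost everywhere on $H$,
\begin{equation}\label{extreme}
 m_i=0\quad\Longrightarrow\quad f_{i+1}(s_{i+1})=\underline f_{i+1}\ \text{ and }\ f_{i-1}(s_{i-1})=\overline f_{i-1}=\underline f_{i+1}+1.
\end{equation}
Property $(*)$ fails for $X=\{f_i=0\}\cap(-2,2)$.
So on a set of positive measure we have $f_i(s_i)=0$ and $m_i\notin\Z$, and therefore $m_{i+1}=0$ or $m_{i-1}=0$.
By \eqref{extreme}, for each $i$ we get
\[
 \overline f_i=0\text{ and }\underline f_{i-1}=-1,\qquad\text{or}\qquad\underline f_i=0\text{ and }\overline f_{i+1}=1.
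\]
The first alternative for $i$ excludes the second one for $i-1$.
Thus one of them holds for all $i$, and all six extreme values are integers.

Now suppose that $f_i\notin\Z$ on a set $X\subset(-2,2)$ of positive measure.
By \eqref{extreme}, neither $m_{i+1}$ nor $m_{i-1}$ vanishes on $H\cap\{s_i\in X\}$.
Hence $m_i\in\{0,1\}$ there, which is $(*)$.
The only remaining possibility is that all $f_i$ are integer-valued on $(-2,2)$, and then the claim holds as well.

\textit{Step 4: Prove the converse.}\\
If $G$ is a primitive of $f_3^\pm$, then $G(x_1\pm x_2)(-1,\pm1,0)$ has the strain $f_3^\pm(x_1\pm x_2)\diag(-1,1,0)$.
Adding $x$ to the six displacements of this kind and dividing by three gives $u$ with the diagonal strain \eqref{waves}.
Every triple of non-negative integers with sum three is admissible, so \eqref{inclusion} holds.
For step functions, $e(u)$ is locally constant away from finitely many planes, and Lemma \ref{lem:branching} applies.
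\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flexible}]
Let $U$ be obtained from $\omega$ by removing a square grid of mesh size $h$.
Then $\rho_U\le h$, and $\int_U\rho_U^{-2/3}\intd x<\infty$ since $\omega$ is Lipschitz.
We apply Lemma \ref{lem:interpolation} to $\phi_0$ with $\tau=1$ and $\kappa=h(1+\|D^3\phi_0\|_\infty)$.
For small $h$ this gives a pattern of finite cost whose states lie in a compact subset of $\T$.
Inserting the patterns of Proposition \ref{prop:exact} yields a pattern $\phi\in\phi_0+W_0^{2,2}(U)$ of finite cost with states in $\W$.
As $\Delta(\phi-\phi_0)$ is bounded, Poincar\'e's inequality on the cells of the grid gives $\|u_\phi-u_{\phi_0}\|_{L^2}\lesssim h|\omega|^{1/2}$.

Every neighborhood of a point of $\partial\omega$ contains a tile of the first pattern.
The mean of $S\phi$ over this tile lies in the open triangle $\T$, so all three states occur in it.

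Finally, we apply Lemma \ref{lem:branching} to the union of the prisms over the tiles of $\phi$.
The integral there is $\lesssim\sum_j(r_j^{4/3}+r_j^2)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curved}]
Let $\omega:=\{x\in(-1,1)^2:x_1>g(x_2)\}$.
Since $\mu W_++\lambda W_-=(\mu^2-\lambda^2,0)$, there is $\beta\neq0$ with $(\beta,0)\in\T$.
The function $\phi_0:=\frac\beta2(x_1-g(x_2))^2$ has the state
\[
 S\phi_0=\beta\,\big(1,\ (g')^2-(x_1-g)g''\big),
\]
which lies in $\T$ on $\overline\omega$ if $\|g\|_{C^2}$ is small.
Let $\phi$ be the pattern constructed for Theorem \ref{thm:flexible}.
It vanishes on the graph of $g$ together with its gradient, so its extension by zero belongs to $W^{2,2}((-1,1)^2)$.
The added region is an austenitic Lipschitz domain.
Hence Lemma \ref{lem:branching} applies to $u_\phi$ on all of $\Omega$.
\end{proof}

\end{document}
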